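\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Aub{\mathcal{A}}
\def\CC{\mathcal{C}}
\def\MM{\mathcal{M}}
\def\PP{\mathcal{P}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}
\newcommand{\sect}[1]{\par\bigskip\bigskip{\Large #1}\par\nopagebreak\bigskip}
\newenvironment{stat}[1]{\par\medskip{\bf #1} : \itshape}{\par\medskip}
\newenvironment{prf}[1][Proof]{\par{\it #1} : }{\hfill$\square$\par\medskip}
\newcommand{\refe}[1]{\par\medskip[#1]}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large A SHARP GROWTH CRITERION FOR THE}
\centerline{\Large INTEGRABILITY OF SYMPLECTIC TWIST MAPS}

\bigskip
\bigskip

Consider a twist map $F$ of $T^*\T^d$, where $d\geq 1$ (the definitions are in section 1),
and write $(x_n,p_n)$ for the orbit of $(x_0,p_0)$ under its lift to $T^*\R^d$. This article
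is about the Jacobians
$$ D_n(x_0,p_0)=\left|\det \frac{\partial x_n}{\partial p_0}\right|, \qquad n\geq 1,$$
and about what their size reveals of the invariant tori of $F$.

\medskip
The map $F$ is without conjugate points when the functions $D_n$ vanish nowhere.
M.~Arcostanzo proved in [Arc] that $T^*\T^d$ is then continuously foliated by invariant
Lipschitz Lagrangian graphs. The case $d=1$ is due to Cheng and Sun [Ch-Su], and the case of
Tonelli flows is treated in [AABZ]. The hypothesis of these theorems is a lower bound on $D_n$,
imposed on all orbits. We show that an \emph{upper} bound, imposed on the minimizing orbits
alone, leads to the same conclusion, and we find the exact growth exponent at which this
stops being true.

\medskip
For the integrable map $(x,p)\mapsto(x+p,p)$ one has $D_n=n^d$. Our first result says that
a single missing torus raises the exponent by $2$. For a class $c\in H^1(\T^d,\R)$ and $E>0$,
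let $\MM_n(c,E)$ be the set of initial conditions of the minimizing orbit segments of length
$n$ whose action, normalized with respect to $c$, is at most $E$. For fixed $c$ and $E$, these
sets lie in one compact subset of $T^*\T^d$. We equip them with the Liouville measure.

\begin{stat}{Theorem 1}
Assume that the Aubry set of $c$ is not a graph over the whole of $\T^d$. There are $E>0$ and
$\kappa>0$ with the following property. For every large $n$ one can find $m\in[2n,3n]$ such that
$$\max_{\MM_m(c,E)}D_m\ \geq\ \kappa\, m^{d+2}.$$
More generally, $\|D_m\|_{L^q(\MM_m(c,E))}\geq\kappa\, m^{(d+2)(1-1/q)}$ for $1\leq q\leq\infty$.
\end{stat}

Read in the other direction, this is an existence theorem: if $D_n=o(n^{d+2})$ on $\MM_n(c,E)$
for every $E$, then $F$ has an invariant Lipschitz Lagrangian graph of class $c$. It requires
no closeness to an integrable map, no arithmetic condition, and only a $C^2$ generating function.

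The idea that slow growth of derivatives should detect invariant tori goes back to Greene's
residue criterion [Gre], which concerns periodic orbits when $d=1$. The theorems of MacKay [McK],
Falcolini and de la Llave [Fa-Ll], and Arnaud and Berger [Ar-Be] deduce slow growth from the
presence of an invariant curve, and converse KAM theory [McK-Me-St] uses the vanishing of $D_n$
to exclude tori. Theorem 1 produces tori from slow growth, in every dimension. It is not Greene's
criterion itself, since it uses segments with arbitrary endpoints.

\medskip
Applying theorem 1 to all classes gives a criterion for integrability. Let $J_n(R)$ be the largest
value of $D_m$ over the minimizing segments of length $m\leq n$ whose steps $\|x_{j+1}-x_j\|$ are at
most $R$.

\begin{stat}{Theorem 2}
If $\liminf_{n\to\infty}J_n(R)/n^{d+2}=0$ for every $R>0$, then $F$ is without conjugate points,
and $T^*\T^d$ is continuously foliated by invariant Lipschitz Lagrangian graphs.
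\end{stat}

The method also applies to geodesic flows, with no assumption on the topology. Let $M$ be a closed
connected smooth Riemannian manifold of dimension $d$ and first Betti number $b$. Let $X$ be its
cover with group $H_1(M,\Z)/{\rm torsion}=\Z^b$. Denote by $\theta(v)$ the absolute value of the
Jacobian of the exponential map at a tangent vector $v$. Let $\Theta(t)$ be the maximum of $\theta(v)$
over the vectors of length at most $t$ for which $s\in[0,1]\mapsto\exp(sv)$ is minimizing in $X$.

\begin{stat}{Theorem 3}
Assume that $\liminf_{t\to\infty}\Theta(t)/t^2=0$. Then

(i) every class in $H^1(M,\R)$ contains a closed Lipschitz $1$-form of constant length;

(ii) $b\leq d$;

(iii) if $b=d$, then $M$ is a flat torus.
\end{stat}

A Riemannian torus therefore satisfies either $\Theta\equiv1$, or $\Theta(t)\geq\kappa t^2$ for some
$\kappa>0$ and all large $t$. This is a counterpart to the theorem of Burago and Ivanov [Bu-Iv],
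by which a torus is flat when $\theta$ never vanishes. It also extends Bochner's theorem on the first
Betti number, since nonnegative Ricci curvature gives $\Theta\leq1$ by Bishop's inequality. It applies
as well whenever the Jacobi fields grow at most linearly. For $d=2$, another characterization of flat
tori by slow dynamics, in terms of polynomial entropy, is due to Bernard and Labrousse [Be-La].

The exponents in these three theorems cannot be raised.

\begin{stat}{Theorem 4}
Let $\varepsilon>0$. For every $d\geq1$ there is an analytic twist map with conjugate points such that
$J_n(R)=O(n^{d+2+\varepsilon})$ for every $R$. For every $d\geq2$ there is a non-flat analytic metric on
$\T^d$ such that $\Theta(t)=O(t^{2+\varepsilon})$.
\end{stat}

We do not prove the converse of theorem 2, and we do not settle the related question of the
smoothness of the foliation of [Arc].

\medskip
Theorem 1 comes from a comparison of two volumes. The minimizing segments that start and end near a
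point outside the Aubry set have many possible pairs of endpoints. But they come back near that point
only a bounded number of times, and this forces their Liouville measure to be small. The ratio of the
two volumes is an average of $D_m$.

Section 1 sets up a framework that covers both twist maps and geodesic flows. Section 2 contains an
inequality on the Jacobians along one segment, and section 3 counts the endpoints. Theorems 1, 2, 3
and 4 are proved in sections 4, 5, 6 and 7 respectively.

\sect{1. Minimizing segments and their excess}

We work in two settings at once. In both, $X\to M$ is a cover with group $\Z^b$ of a closed Riemannian
manifold of dimension $d$, and the action of $r\in\Z^b$ is written $x\mapsto x+r$. We fix a smooth map
$\ell:X\to\R^b$ with $\ell(x+r)=\ell(x)+r$. A linear form $c$ on $\R^b$ is identified with the cohomology
class of $c\circ d\ell$.

\medskip
{\it The twist case.} Here $M=\T^d$, $X=\R^d$ and $\ell$ is the identity. As in [Arc], a generating function
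is a $C^2$ function $S$ on $\R^d\times\R^d$ such that $S(x+r,y+r)=S(x,y)$ for $r\in\Z^d$ and, for some $A>0$,
$$\sum_{i,k}\frac{\partial^2S}{\partial x_i\partial y_k}(x,y)\,\xi_i\xi_k\leq-A\|\xi\|^2
\qquad\text{for all }x,y,\xi.$$
Then $S(x,y)$ grows at least quadratically in $\|x-y\|$, and the rule
\begin{equation}\label{gen}
(x,-\partial_1S(x,y))\longmapsto(y,\partial_2S(x,y))
\end{equation}
defines the lift of a $C^1$ symplectic diffeomorphism $F$ of $T^*\T^d$, called a twist map
(see [Go], or section 1 of [Arc]). We let $\CC$ be the set of all cohomology classes.

\medskip
{\it The Riemannian case.} Here $M$ and $X$ are as in theorem 3. That theorem is invariant under scaling,
so we assume that the injectivity radius exceeds $3$. We put $S=\frac12\dist^2$ on $X\times X$ and let $F$ be
the time-one map of the geodesic flow on $T^*M$. Its lift is given by (\ref{gen}) when $\dist(x,y)<3$. We let
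$\CC$ be an open ball centred at $0$, so small that $|c\circ d\ell|\leq\frac12$ for $c\in\CC$.

\medskip
A sequence $(x_0,\dots,x_n)$ in $X$, with $n\geq1$, has length $n$, steps $(x_j,x_{j+1})$ and action
$\sum S(x_j,x_{j+1})$. The size of a step is the distance between its two points. The sequence is
\emph{closed} if $x_n\in x_0+\Z^b$. It is \emph{minimizing} if it has the least action among the sequences
with the same length and endpoints. Minimizing sequences exist for all lengths and endpoints. In the
Riemannian case they consist of equally spaced points on a minimizing geodesic.

We call \emph{segment} a minimizing sequence, with the extra requirement in the Riemannian case that its steps
have size at most $2$. Near each step of a segment, $S$ is $C^2$ and its mixed derivative is invertible.
A segment is the projection of the orbit of $(x_0,-\partial_1S(x_0,x_1))$, so it is determined by its
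first step. The image of this covector in $T^*M$ is the \emph{initial condition} of the segment.

We compute $D_n$ in orthonormal frames. It is then the Jacobian of the \emph{endpoint map}
$$T^*M\longrightarrow(X\times X)/\Z^b,\qquad(x_0,p_0)\longmapsto(x_0,x_n),$$
for the Liouville measure on the source and the Riemannian measure on the target.

\medskip
We now recall the normalization of the action used in weak KAM theory (see [Ga-Th]). Let $-\alpha(c)$ be the
infimum, over all closed sequences, of the mean value of $S(x,y)-c(\ell(y)-\ell(x))$ on their steps. The function
$\alpha$ is finite and convex. In the Riemannian case, constant sequences show that $\alpha\geq0$. Put
$$S_c(x,y)=S(x,y)-c(\ell(y)-\ell(x))+\alpha(c).$$
A \emph{sub-action} for $c$ is a continuous $\Z^b$-invariant function $u$ such that
$$e(x,y):=S_c(x,y)+u(x)-u(y)\geq0\qquad\text{for all }x,y\in X.$$
Sub-actions exist. Indeed, $s(x,y)=\min_rS_c(x,y+r)$ is continuous on $M\times M$, and its sums over closed chains
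are nonnegative. Let $u(y)$ be the infimum of its sums over the chains going from a fixed point to $y$. Then $u$ is
finite, has the modulus of continuity of $s$, and satisfies $u(y)\leq u(x)+s(x,y)$.

We fix a sub-action for each $c$. The \emph{excess} of a sequence is the sum of $e$ over its steps. It differs
from the action by a function of the length and the endpoints. For a closed sequence it does not depend on $u$.
We define $\MM_n(c,E)$ as the set of initial conditions of the segments of length $n$ and excess at most $E$.

\begin{stat}{Lemma 1.1}
Let $c\in\CC$ and $E\geq0$. The steps of the sequences of excess at most $E$ have bounded size. Every long enough
minimizing sequence of excess at most $E$ is a segment.
\end{stat}

\begin{prf}
The first statement holds because $e\geq0$ and $e(x,y)$ tends to infinity with $\dist(x,y)$. The second one only
concerns the Riemannian case. There, a minimizing sequence of length $n$ with steps of size $\sigma\geq2$ has excess
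at least $n(\sigma^2-\sigma)/2-2\max|u|\geq n-2\max|u|$.
\end{prf}

In particular $\MM_n(c,E)$ is compact. The projected Aubry set $\Aub_c\subset M$ consists of the points at which
closed sequences of arbitrarily small excess begin. The hypothesis of theorem 1 is $\Aub_c\neq M$. We shall prove
theorem 1 in both settings, for $c\in\CC$.

\begin{stat}{Lemma 1.2}
Let $o\in X$ project outside $\Aub_c$. There are $\delta>0$ and an arbitrarily small closed ball $O$ centred at $o$
such that a sequence of excess at most $E$ has at most $1+E/\delta$ terms in $O+\Z^b$.
\end{stat}

\begin{prf}
The closed sequences beginning at $o$ have excess at least $2\delta$, for some $\delta>0$. The function
$\min_re(x,y+r)$ is uniformly continuous on $M\times M$. If $O$ is small, replacing the two ends of a chain by $o$,
when they lie in $O$, changes the sum of this function by at most $\delta$. So every sequence with both ends in
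$O+\Z^b$ has excess at least $\delta$. Apply this between consecutive visits to $O+\Z^b$.
\end{prf}

\sect{2. The Jacobians along a segment}

Fix a segment $(x_0,\dots,x_n)$ with initial condition $\zeta$, and put $D(s,t)=D_{t-s}(F^s\zeta)$ for
$0\leq s<t\leq n$. We show that these numbers are on average at least of order $n^d$. This is a discrete, non-sharp
analogue of the inequality of Berger and Kazdan [Be-Ka], and the reduction to a scalar inequality follows theirs.

Use normal coordinates at each $x_j$. Let $-B_j$ be the matrix of mixed second derivatives of $S$ at $(x_j,x_{j+1})$,
and let $Q_j=\partial_2^2S(x_{j-1},x_j)+\partial_1^2S(x_j,x_{j+1})$. The variations of the orbit satisfy the Jacobi equation
\begin{equation}\label{jac}
-B_{j-1}^T\xi_{j-1}+Q_j\xi_j-B_j\xi_{j+1}=0,\qquad0<j<n.
\end{equation}
When $\xi_0=\xi_n=0$, the left-hand side is $(H\xi)_j$, where $H$ is the Hessian of the action with fixed endpoints.
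This Hessian is positive semidefinite. The matrix $\partial x_j/\partial p_s$ is the solution of (\ref{jac}) that equals
$0$ at $j=s$ and $B_s^{-1}$ at $j=s+1$.

\begin{stat}{Lemma 2.1}
The numbers $y_j=D(0,j)^{1/d}$ are positive for $0<j<n$. If $|\det B_j|\leq\beta^d$ for all $j$, then
$$D(s,t)^{1/d}\geq\frac{y_sy_t}{\beta}\sum_{j=s}^{t-1}\frac1{y_jy_{j+1}}\qquad\text{for }0<s<t<n.$$
\end{stat}

\begin{prf}
Let $Y_j=\partial x_j/\partial p_0$ and $G_j=Y_j^TB_jY_{j+1}$. For any matrix solution $Z$ of (\ref{jac}), the Wronskian
$$Y_j^TB_jZ_{j+1}-Y_{j+1}^TB_j^TZ_j$$
is independent of $j$. Taking $Z=Y$ and using $Y_0=0$, we see that $G_j$ is symmetric.

For $0<j<n$ and $v\in\R^d$, let $\xi=(Y_1v,\dots,Y_jv,0,\dots,0)$. Then $(H\xi)_i=0$ for $i<j$ and
$(H\xi)_j=B_jY_{j+1}v$. Hence $v^TG_jv=\xi^TH\xi\geq0$. If $Y_jv=0$, then $\xi^TH\xi=0$, so $H\xi=0$ and $Y_{j+1}v=0$.
A solution of (\ref{jac}) with two consecutive zeros vanishes, so $v=0$. Thus $Y_j$ is invertible for $0<j<n$, and $G_j$
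is positive definite for $0<j<n-1$.

Now take $Z_j=\partial x_j/\partial p_s$ and write $Z_j=Y_jC_j$ for $s\leq j<n$. The Wronskian equals $Y_s^T$, so
$G_j(C_{j+1}-C_j)=Y_s^T$. As $C_s=0$, we get
$$\frac{\partial x_t}{\partial p_s}=Y_t\Big(\sum_{j=s}^{t-1}G_j^{-1}\Big)Y_s^T.$$
We conclude with $\det G_j\leq(\beta y_jy_{j+1})^d$ and Minkowski's inequality, which says that $\det^{1/d}$ is
superadditive on positive definite symmetric matrices.
\end{prf}

\begin{stat}{Lemma 2.2}
For all positive numbers $y_1,\dots,y_{k+1}$, one has
$$\sum_{1\leq s<t\leq k+1}y_sy_t\sum_{j=s}^{t-1}\frac1{y_jy_{j+1}}\ \geq\ \frac{k^3}{4\pi}.$$
\end{stat}

\begin{prf}
Consider the plane vectors $v_j=y_j\big(1,\sum_{i<j}(y_iy_{i+1})^{-1}\big)$. They turn counterclockwise inside an open
half-plane, they satisfy $\det(v_j,v_{j+1})=1$, and the sum to be estimated is $\Sigma=\sum_{s<t}\det(v_s,v_t)$. All this is
invariant under $SL(2,\R)$.

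Since $v_1$ and $v_2$ are independent, the function $g\mapsto\sum\|gv_j\|$ has a minimum $L$ on $SL(2,\R)$. We may assume that
it is attained at the identity. Differentiating there shows that the symmetric matrix $\sum v_jv_j^T/\|v_j\|$ is scalar, hence
equal to $\frac L2{\rm Id}$. For every $s$ we obtain
$$\sum_t|\det(v_s,v_t)|\geq\sum_t\frac{\det(v_s,v_t)^2}{\|v_s\|\,\|v_t\|}=\frac L2\,\|v_s\|.$$
Summing over $s$ gives $\Sigma\geq L^2/4$.

Let $\varphi_j$ be the angle from $v_j$ to $v_{j+1}$. Then $\sum\varphi_j<\pi$ and $\|v_j\|\,\|v_{j+1}\|\,\varphi_j\geq1$.
By convexity,
$$L\geq\sum_{j=1}^k\sqrt{\|v_j\|\,\|v_{j+1}\|}\geq\sum_{j=1}^k\varphi_j^{-1/2}\geq\frac{k^{3/2}}{\sqrt\pi},$$
which finishes the proof.
\end{prf}

\begin{stat}{Proposition 2.3}
For every $R>0$ there is $\kappa_1>0$ such that every segment of length $n\geq4$, with steps of size at most $R$, satisfies
$$\sum_{0<s<t<n}D(s,t)\geq\kappa_1n^{d+2}.$$
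\end{stat}

\begin{prf}
The constant $\beta$ can be chosen to depend only on $R$. The two lemmas give $\sum D(s,t)^{1/d}\geq(n-2)^3/(4\pi\beta)$.
There are fewer than $n^2$ terms, so $\sum D(s,t)\geq n^{2-2d}\big(\sum D(s,t)^{1/d}\big)^d$ by H\"older's inequality.
\end{prf}

\sect{3. Counting the endpoints}

Fix $c\in\CC$ and $o\in X$. Let $N_n(E)$ be the number of $r\in\Z^b$ such that some sequence of length $n$ and excess at most $E$
goes from $o$ to $o+r$. It is finite by lemma 1.1. We shall not need to know how it grows with $n$, only that it changes by a
bounded factor when $E$ is moderately increased.

Let $\rho$ be the diameter of $M$, so that each point of $X$ is within $\rho$ of each $\Z^b$-orbit. Put
$$a=1+2\max\{e(x,y)\ :\ \dist(x,y)\leq\rho\}.$$

\begin{stat}{Lemma 3.1}
One has $N_n(a)\geq1$ for every $n\geq1$, and $N_n(E)\leq N_{n'}(E+a)$ whenever $n<n'$.
\end{stat}

\begin{prf}
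Let $k\geq1$. By definition of $\alpha(c)$, some closed sequence has mean excess at most $1/k$. Repeat it periodically and average
over the blocks of $k$ consecutive steps: one of them has excess at most $1$. Translate this block so that it begins within $\rho$
of $o$, and add one step at each end to join $o$ to a point of $o+\Z^b$. This gives $N_{k+2}(a)\geq1$. For $n=1$ or $2$, use the
constant sequence.

For the second statement, fix a closed sequence at $o$ of length $n'-n$ and excess at most $a$, and append a translate of it to each
sequence counted by $N_n(E)$. This shifts all the vectors $r$ by the same amount.
\end{prf}

The next lemma adapts Burago's cutting argument for periodic metrics [Bur]. We use the theorem of Hobby and Rice [Ho-Ri]: given $k$
integrable real functions on an interval, one can cut the interval at $k$ points or fewer, and sort the pieces into two families, so
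that each function has the same integral over both families.

\begin{stat}{Lemma 3.2}
For every $E>0$ there is $C>0$ such that, for large $n$,
$$N_n(E)\leq C\,N_n\big(E/2+(b+4)a\big).$$
\end{stat}

\begin{prf}
For each $r$ counted by $N_n(E)$, choose a sequence $(x_0,\dots,x_n)$ from $o$ to $o+r$ of excess at most $E$. Apply the theorem of Hobby
and Rice to the $b+1$ components of the function on $[0,n]$ which equals $(1,\ell(x_{j+1})-\ell(x_j))$ on $(j,j+1)$. Discard the steps for
which $(j,j+1)$ contains a cut. There are at most $b+1$ of them, and they have bounded size by lemma 1.1. The remaining steps fall into two
families. Each family has $n/2+O(1)$ steps, arranged in at most $b+2$ blocks, and its increments of $\ell$ add up to $r/2+O(1)$. Here the
terms $O(1)$ are bounded independently of $n$ and $r$.

One of the two families has excess at most $E/2$. Translate its blocks by elements of $\Z^b$, so that the first begins within $\rho$ of $o$
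and each of the others begins within $\rho$ of the end of the previous one. Adding at most $b+3$ steps of size at most $\rho$, we obtain a
sequence from $o$ to a point $o+r'$. Its length is $n'=n/2+O(1)$, its excess is at most $E/2+(b+3)a$, and $r'=r/2+O(1)$.

The fibres of the map $r\mapsto(n',r')$ have bounded cardinality. The integer $n'$ takes a bounded number of values, all smaller than $n$ when
$n$ is large. The result follows from lemma 3.1.
\end{prf}

From now on we take
$$E=(2b+17)a,\qquad N=N_{n+3}(E-3a).$$
The number $N$ depends on $n$, and $N\geq1$ by lemma 3.1. Since $(E+3a)/2+(b+4)a=E-3a$, lemma 3.2 gives $N_{n+3}(E+3a)\leq CN$ for large $n$.

Let $V_j\subset(X\times X)/\Z^b$ be the set of pairs of endpoints of the sequences of length $j$ and excess at most $E$.

\begin{stat}{Proposition 3.3}
Let $O$ be a closed ball centred at $o$, of radius at most $\rho$, which projects injectively to $M$. There is $C_1>0$ such that, for large $n$,

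(i) $\vol(V_j)\leq C_1N$ for $1\leq j\leq n$;

(ii) for $m\geq2n$, the pairs in $V_m$ with both points in $O+\Z^b$ fill a volume at least $\vol(O)^2N$.
\end{stat}

\begin{prf}
Let $\Delta$ be a measurable fundamental domain contained in the closed ball of radius $\rho$ about $o$. If a pair of $\Delta\times(\Delta+r)$
represents a point of $V_j$, then adding a step at each end shows that $r$ is counted by $N_{j+2}(E+2a)$. This number is at most
$N_{n+3}(E+3a)\leq CN$, which proves $(i)$.

In the same way, $O\times(O+r)$ projects into $V_m$ whenever $r$ is counted by $N_{m-2}(E-2a)$. These projections are injective and pairwise
disjoint. If $n\geq6$, then $m-2>n+3$, and there are at least $N$ such vectors $r$ by lemma 3.1. This proves $(ii)$.
\end{prf}

\sect{4. From a gap in the Aubry set to large Jacobians}

We now prove theorem 1. Let $c\in\CC$ satisfy $\Aub_c\neq M$. Choose $o$, $O$ and $\delta$ as in lemma 1.2, with $O$ small enough for proposition 3.3.
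Keep the values of $E$ and $N$ from the last section, and write $\MM_n=\MM_n(c,E)$. The integer $n$ is large, and the constants do not depend on it.

We first bound the measure of $\MM_n$. Integrating the inequality of Berger and Kazdan against the Liouville measure is a classical way of bounding
volumes of balls from below (see [Cr]). Here we know the volume of the endpoints, and we use the inequality to bound the Liouville measure from above.

\begin{stat}{Lemma 4.1}
There is $C_2>0$ such that $\vol(\MM_n)\leq C_2N\,n^{-d}$.
\end{stat}

\begin{prf}
Let $0<s<t<n$. We claim that the endpoint map of time $t-s$ is injective on $F^s(\MM_n)$. Suppose that two segments $(x_j)$ and $(x'_j)$ of length $n$
satisfy, after a translation, $x_s=x'_s$ and $x_t=x'_t$. Their parts between $s$ and $t$ have the same action. So $(x_{s-1},x_s,x'_{s+1},\dots,x'_t)$ is
a segment, with the same first step as $(x_{s-1},\dots,x_t)$. Hence $x'_{s+1}=x_{s+1}$, and the two orbits coincide.

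The image of $F^s(\MM_n)$ under this endpoint map lies in $V_{t-s}$. As $F$ preserves the Liouville measure, the area formula gives
$$\int_{\MM_n}D_{t-s}\circ F^s=\int_{F^s(\MM_n)}D_{t-s}\leq\vol(V_{t-s})\leq C_1N.$$
Sum over $s$ and $t$. By lemma 1.1 and proposition 2.3, we get $\kappa_1n^{d+2}\vol(\MM_n)\leq n^2C_1N$.
\end{prf}

Let $\PP_m\subset\MM_m$ be the compact set of initial conditions of those segments whose two ends lie in $O+\Z^b$, and let $K=1+E/\delta$.

\begin{stat}{Lemma 4.2}
One has $\ \displaystyle n\sum_{m=2n}^{3n}\vol(\PP_m)\leq K^2\vol(\MM_n)$.
\end{stat}

\begin{prf}
For $0\leq s<n$ and $2n\leq m\leq3n$, the set $F^s(\PP_m)$ has the same measure as $\PP_m$. It is contained in $\MM_n$, because $m-s\geq n$ and $e\geq0$.
It is enough to check that a point $\zeta$ belongs to at most $K^2$ of these sets.

Let $(x_j)_{j\in\Z}$ be the projection of the orbit of a lift of $\zeta$. If $\zeta\in F^s(\PP_m)$, then $(x_{-s},\dots,x_{m-s})$ has excess at most $E$, and
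its ends are in $O+\Z^b$. Among these sequences, one that begins earliest contains the first terms of all the others. By lemma 1.2, $s$ takes at most $K$ values.
Likewise, one that ends latest contains the last terms of all the others, so $m-s$ takes at most $K$ values.
\end{prf}

\begin{prf}[Proof of theorem 1]
By the two lemmas, there are a constant $C_3\geq1$ and an integer $m\in[2n,3n]$ such that
$$\vol(\PP_m)\leq C_3N\,m^{-d-2}.$$
Each pair described in proposition 3.3 $(ii)$ is joined by a minimizing sequence of length $m$ and excess at most $E$, which is a segment by lemma 1.1. So all these
pairs lie in the image of $\PP_m$ under the endpoint map, and
$$\int_{\PP_m}D_m\geq\vol(O)^2N.$$
H\"older's inequality now gives
$$\|D_m\|_{L^q(\PP_m)}\geq\frac{\vol(O)^2N}{(C_3N\,m^{-d-2})^{1-1/q}}\geq\frac{\vol(O)^2}{C_3}\,m^{(d+2)(1-1/q)},$$
because $N\geq1$.
\end{prf}

\sect{5. From full Aubry sets to a foliation}

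This section does not use the Jacobians until the proof of theorem 2. The first lemma is standard in weak KAM theory. The arguments for disjointness and
surjectivity are those of section 7 of [Arc]. We give them in full, since that paper assumes the absence of conjugate points, which is here the conclusion.

\begin{stat}{Lemma 5.1}
Let $c\in\CC$ satisfy $\Aub_c=M$. Every sub-action $u$ for $c$ is $C^{1,1}$, and the closed form $\eta_c=c\circ d\ell+du$ does not depend on $u$. Its graph
$\Gamma_c$ is invariant by $F$. The sequences $(x_j)_{j\in\Z}$ of zero excess are exactly the projections to $X$ of the lifted orbits of $\Gamma_c$.
\end{stat}

\begin{prf}
Let $x\in X$. Take closed sequences beginning at $x$ whose excess tends to $0$, and repeat them periodically in both directions. Their steps have bounded size, so a
subsequence converges to a sequence $(x_j)_{j\in\Z}$ with $x_0=x$. It has zero excess for every sub-action.

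Now let $(x_j)_{j\in\Z}$ be any sequence of zero excess for a sub-action $u$. Its finite parts are minimizing, so they are segments by lemma 1.1. The functions
$e(x_{-1},\cdot)$ and $e(\cdot,x_1)$ have a minimum at $x_0$. Hence $u+c\circ\ell$ is touched at $x_0$ from above by $S(x_{-1},\cdot)$ and from below by $-S(\cdot,x_1)$,
up to additive constants. These two functions are uniformly $C^2$ on a ball of fixed radius about $x_0$. So $u$ is differentiable at $x_0$, with a uniform quadratic bound on
the remainder, and
$$(c\circ d\ell+du)(x_0)=\partial_2S(x_{-1},x_0)=-\partial_1S(x_0,x_1).$$
This applies at every point, so $u$ is $C^{1,1}$. The remaining statements follow from this formula, applied at each $x_j$, together with (\ref{gen}) and the first paragraph.
\end{prf}

\begin{stat}{Lemma 5.2}
Assume that $\Aub_c=M$ for all $c\in\CC$. Then the graphs $\Gamma_c$ are pairwise disjoint, and $\eta_c(x)$ is continuous in $(x,c)$.
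\end{stat}

\begin{prf}
Suppose that $\Gamma_c$ meets $\Gamma_{c'}$, and let $c''=(c+c')/2$. Let $u,u',u''$ be sub-actions for the three classes, and $e,e',e''$ the corresponding functions. The difference
$(e+e')/2-e''$ has the form $\lambda+f(x)-f(y)$, with $f$ bounded and
$$\lambda=\tfrac12\big(\alpha(c)+\alpha(c')\big)-\alpha(c'')\geq0.$$
Along an orbit in $\Gamma_c\cap\Gamma_{c'}$, this difference is nonpositive. Summing along the orbit gives $\lambda=0$. So $(u+u')/2$ is a sub-action for $c''$, with corresponding
function $(e+e')/2$. By lemma 5.1, both $e$ and $e'$ vanish along the orbits of $\Gamma_{c''}$. Hence $\Gamma_{c''}\subset\Gamma_c\cap\Gamma_{c'}$. The three graphs are equal, and $c=c'$.

Now let $(x^k,c_k)$ tend to $(x,c)$, and let $u_k$ be a sub-action for $c_k$ vanishing at a fixed point. The inequality $u_k(z)-u_k(y)\leq S_{c_k}(y,z)$ and the continuity of $\alpha$ show that
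the $u_k$ are uniformly bounded. So the steps of zero excess have uniformly bounded size, the forms $\eta_{c_k}$ are uniformly bounded, and the $u_k$ are uniformly Lipschitz. From any subsequence
we can extract another one, along which $u_k$ converges to a sub-action for $c$ and the sequences of zero excess through $x^k$ converge to a sequence of zero excess through $x$. By lemma 5.1,
$\eta_{c_k}(x^k)$ tends to $\eta_c(x)$ along it.
\end{prf}

\begin{prf}[Proof of theorem 2]
If $\Aub_c\neq\T^d$ for some $c$, then theorem 1 and lemma 1.1 give an $R$ such that $J_{3n}(R)\geq\kappa(2n)^{d+2}$ for all large $n$. As $J_n(R)$ is nondecreasing in $n$, this contradicts the
hypothesis. So lemma 5.2 applies, and for each $x$ the map $c\mapsto\eta_c(x)$ is continuous and injective.

This map is also proper. Let $(x_j)$ be the sequence of zero excess with $x_0=x$. If $\eta_c(x)$ stays bounded, so do $x_{-1}$ and $x_1$. The inequality
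$e(x_{-1},x_1)\geq0=e(x_{-1},x_0)+e(x_0,x_1)$ reads
$$\alpha(c)\leq S(x_{-1},x_1)-S(x_{-1},x_0)-S(x_0,x_1),$$
so $\alpha(c)$ is bounded above. Since $\alpha(c)\geq c(r)-S(0,r)$ for all $r\in\Z^d$, the class $c$ stays bounded.

The image of $c\mapsto\eta_c(x)$ is therefore closed, and it is open by invariance of domain. So $(x,c)\mapsto(x,\eta_c(x))$ is a continuous bijection onto $T^*\T^d$, and it is a homeomorphism, again by
invariance of domain. This is the required foliation. All finite parts of all orbits are minimizing, so the $D_n$ vanish nowhere by lemma 2.1.
\end{prf}

\sect{6. Rigidity of Riemannian metrics}

We prove theorem 3. If $v$ is the vector dual to $p$, then $D_m(x,p)=m^d\theta(mv)$. If $\Aub_c\neq M$ for some $c\in\CC$, the Riemannian case of theorem 1 gives $\Theta(6n)\geq4\kappa n^2$ for all large $n$.
This contradicts the hypothesis, since $\Theta$ is nondecreasing. So lemmas 5.1 and 5.2 apply.

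\medskip
\begin{prf}[Proof of (i)]
Let $c\in\CC$, and let $\gamma$ be the geodesic with initial covector $\eta_c(x)$. Its speed is $\sigma=|\eta_c(x)|$. The sequence $(\gamma(j))$ has zero excess, so $\gamma$ is minimizing in $X$ and
\begin{equation}\label{cal}
\int_{\gamma|[0,k]}\eta_c=k\Big(\frac{\sigma^2}2+\alpha(c)\Big)\qquad\text{for every integer }k\geq1.
\end{equation}
Cut $\gamma|[0,k]$ into $l$ equal steps. The resulting sequence has nonnegative excess, which means that
$$\frac{\sigma^2}{2\lambda}+\lambda\,\alpha(c)\geq\frac{\sigma^2}2+\alpha(c),\qquad\lambda=\frac lk.$$
The left-hand side is thus minimal at $\lambda=1$, and $\sigma^2=2\alpha(c)$. So $\eta_c$ has constant length. Every class is a multiple of a class in $\CC$, whence $(i)$.
\end{prf}

\begin{prf}[Proof of (ii)]
The map $c\mapsto\eta_c(x)$ is a continuous injection of a ball of dimension $b$ into $T_x^*M$. By invariance of domain, $b\leq d$.
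\end{prf}

The proof of $(iii)$ is the averaging argument of Burago and Ivanov [Bu-Iv], written with an ellipsoid of inertia. We include it because $M$ is not known in advance to be a torus.

\medskip
\begin{prf}[Proof of (iii)]
If $b=d$, the image of $c\mapsto\eta_c(x)$ is a neighbourhood of $\eta_0(x)=0$. So for each unit vector $v$ at $x$ there is $c\in\CC$ such that $\eta_c(x)$ is dual to $\sigma v$, for some $\sigma>0$. The closed form
$\eta^v=\eta_c/\sigma$ has length $1$ everywhere. By (\ref{cal}), its mean value along the unit speed geodesic $\gamma_v$ is $1$.

Let $\mu$ be the Liouville probability on the unit tangent bundle. By Birkhoff's theorem, the limit $\omega(v)=\lim_{t\to+\infty}\ell(\gamma_v(t))/t$ exists for almost every $v$. Define a quadratic form on $H^1(M,\R)$ by
$$Q(c)=\int c(\omega)^2\,d\mu.$$
Let $\eta$ be a closed Lipschitz form of length $1$. The function $[\eta](\omega)$ is the Birkhoff average of the function $w\mapsto\eta(w)$, that is, its orthogonal projection on the invariant functions. Hence
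\begin{equation}\label{proj}
Q([\eta])\leq\int\eta(w)^2\,d\mu(w)=\frac1d,
\end{equation}
with equality only if $\eta(\dot\gamma)$ is constant along every geodesic $\gamma$.

The vector $\omega$ lies almost everywhere in the annihilator $W\subset\R^d$ of the kernel of $Q$. Let $Q^*$ be the quadratic form on $W$ dual to $Q$. Then $\int Q^*(\omega)\,d\mu=\dim W\leq d$. On the other hand, for almost every $v$,
$$1=[\eta^v](\omega(v))^2\leq Q([\eta^v])\,Q^*(\omega(v))\leq\frac1d\,Q^*(\omega(v)).$$
It follows that $Q^*(\omega(v))=d$, and that $\eta^v$ gives equality in (\ref{proj}), for almost every $v$. The local primitives of such a form $\eta^v$ are affine along geodesics. They are therefore affine in normal coordinates at every point,
and $\eta^v$ is smooth and parallel.

Choose a point $x$ at which this holds for almost every unit vector. We obtain $d$ independent parallel vector fields. They commute and generate a transitive isometric action of $\R^d$, so $M$ is a flat torus.
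\end{prf}

\begin{stat}{Corollary 6.1}
Let $M$ be a closed aspherical Riemannian manifold. Assume that $\theta(v)=o(|v|)$ as $|v|\to\infty$, uniformly over the minimizing geodesics of the universal cover. Then $M$ is flat.
\end{stat}

\begin{prf}
The balls of radius $t$ in the universal cover have volume $o(t^{d+1})$. By Gromov's theorem on groups of polynomial growth [Gro], $\pi_1(M)$ has a nilpotent subgroup of finite index. As $M$ is closed and aspherical, this subgroup is torsion-free of
Hirsch length $d$. By the formula of Bass [Ba], its degree of growth is at least $d+1$ unless it is abelian. So a finite cover of $M$ has fundamental group $\Z^d$, and theorem 3 applies to this cover.
\end{prf}

\sect{7. Optimality of the exponents}

The examples come from a pendulum with a very degenerate unstable equilibrium. Fix an integer $k\geq2$ with $2/(k-1)\leq\varepsilon$. Let $V(x)=\lambda\sin^{2k}(\pi x)$, where $\lambda>0$ is so small that $V\leq\frac14$ and $|V''|\leq1$.

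\begin{stat}{Lemma 7.1}
For every $R>0$ there is $C>0$ with the following property. If $\ddot x=V'(x)$ and $|\dot x(0)|\leq R$, then the solution of $j''=V''(x)j$ with $j(0)=0$ and $j'(0)=1$ satisfies $|j(T)|\leq CT^{3+\varepsilon}$ for all $T\geq1$.
\end{stat}

\begin{prf}
At the two equilibria, $j$ is linear or bounded. Assume that $x$ is not constant. The velocity $v=\dot x$ is bounded in terms of $R$ and solves the same linear equation as $j$. The Wronskian $W=vj'-v'j$ is constant, equal to $v(0)$. For $\tau\geq1$, put
$$w=v^2+\tau^2v'^2>0,\qquad\frac{j+i\tau j'}{v+i\tau v'}=g+i\,\frac{\tau W}w,$$
with $g$ real. A computation gives $g'=W(1+\tau^2V'')(v^2-\tau^2v'^2)/w^2$. Therefore
\begin{equation}\label{est}
|g'|\leq\frac{|W|\,(1+\tau^2|V''|)}w,\qquad|j|\leq|gv|+\frac{\tau|W|}{\sqrt w}.
\end{equation}

The equilibrium $x=\frac12$ is a nondegenerate centre. In a small invariant neighbourhood of it, take $\tau=1$. There $w$ is comparable to the energy above the minimum, so $w(t)$ is comparable to $w(0)$. As $|W|\leq w(0)^{1/2}$ and $|g(0)|\leq w(0)^{-1/2}$,
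(\ref{est}) gives $|j(T)|\leq CT$.

Outside this neighbourhood, take $\tau=T$ and $h=T^{-k/(k-1)}$. We claim that
\begin{equation}\label{cur}
1+T^2|V''(x)|\leq C\max(1,w/h^2).
\end{equation}
Let $\varrho$ be the distance from $x$ to $\Z$. If $\varrho\geq\frac14$, then $w$ is bounded below and $T^2\leq h^{-2}$. If $\varrho\leq\frac14$, then $|V''|\leq C\varrho^{2k-2}$ and $|v'|=|V'|\geq\varrho^{2k-1}/C$. So $T^2|V''|$ is bounded when $\varrho^k\leq h$,
and is at most $Cw/\varrho^{2k}\leq Cw/h^2$ when $\varrho^k\geq h$. This proves (\ref{cur}).

Define a positive function $\nu$ of time by
$$\nu^2=j^2+T^2j'^2\quad\text{if }w\leq h^2,\qquad\nu^2=h^2g^2+\frac{T^2W^2}{h^2}\quad\text{if }w\geq h^2.$$
The two expressions agree when $w=h^2$. The derivative of the first is $2jj'(1+T^2V'')$, and that of the second is $2h^2gg'$. By (\ref{est}) and (\ref{cur}), each is at most $C\nu^2/T$ on the closed set where it is used. Gronwall's lemma gives $\nu(T)\leq C\nu(0)$.

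Finally $\nu(0)\leq CT/h$, and $|j|\leq C\nu/h$ by (\ref{est}). Hence $|j(T)|\leq CT/h^2=CT^{3+2/(k-1)}$.
\end{prf}

\begin{prf}[Proof of theorem 4]
Let $F$ be the time-one map of the Hamiltonian $\frac12\|p\|^2-V(x^1)$ on $T^*\T^d$, where $x^1$ is the first coordinate. Since $|V''|\leq1$, Sturm's comparison gives $\sin1\leq j(1)\leq\sinh1$. So $p_0\mapsto x_1$ is a diffeomorphism for every $x_0$, and the action of
the solution joining $x$ to $y$ in time one is an analytic periodic function $S(x,y)$ which generates $F$. Its matrix of mixed derivatives is $-{\rm diag}(1/j(1),1,\dots,1)$, so $F$ is a twist map.

We have $D_n=n^{d-1}|j(n)|$. A bound on the first step gives a bound on the initial velocity, so lemma 7.1 yields $J_n(R)=O(n^{d+2+\varepsilon})$. At the equilibrium $x^1=0$ one has $j(n)=n$. At $x^1=\frac12$ one has $j(n)=\sin(\varpi n)/\varpi$ with $0<\varpi\leq1$, which is
negative for some $n$. For this $n$, the function $D_n$ vanishes somewhere, so $F$ has conjugate points. By section 5, one of its Aubry sets is not full, so the exponent of theorem 1 is optimal too.

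\medskip
For the second example, consider on $\T^2$ the metric $dx^2+dy^2/(1-2V(x))$. It is not flat, because the periodic function $(1-2V)^{-1/2}$ is not affine. Along a unit speed geodesic, the momentum $p_y$ is constant, $|p_y|\leq\sqrt2$ and $\ddot x=p_y^2V'(x)$.

If $|p_y|\leq\frac12$, then $\dot x^2\geq\frac34$. The normal component $z$ of the Killing field $\partial_y$ is then bounded and bounded away from $0$. The normal Jacobi field with initial conditions $(0,1)$ is $z(0)z(t)\int_0^tz^{-2}$, so $\theta$ is bounded along these geodesics.

Assume that $|p_y|\geq\frac12$. Up to bounded factors, $\theta$ equals $|\mathcal D|/t^2$ at time $t$, where $\mathcal D$ is the determinant of the derivative of $(x(t),y(t))$ with respect to the initial momenta $(p_x,p_y)$. Write $(j,\chi)$ for the derivative with respect to $p_x$. By homogeneity,
$p_x\partial_{p_x}+p_y\partial_{p_y}$ sends $(x(t),y(t))$ to $t(\dot x(t),\dot y(t))$, so $p_y\mathcal D=t(j\dot y(t)-\chi\dot x(t))$. The Gauss lemma gives $\dot x(t)j+p_y\chi=t\dot x(0)$. Together with $\dot x^2+p_y\dot y=1$, this yields
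$$p_y^2\,\mathcal D=t\,\big(j-t\,\dot x(0)\,\dot x(t)\big).$$
After multiplying time by $|p_y|$, lemma 7.1 gives $j=O(t^{3+\varepsilon})$. Hence $\Theta(t)=O(t^{2+\varepsilon})$. The product of this surface with a flat torus of dimension $d-2$ satisfies the same bound.
\end{prf}

\bigskip
\bigskip

\refe{AABZ} ARCOSTANZO M., ARNAUD M.-C., BOLLE P., ZAVIDOVIQUE M., {\it Tonelli Hamiltonians without conjugate points and $C^0$ integrability}, Math. Z., 280 (2015), 165--194.

\refe{Arc} ARCOSTANZO M., {\it The $C^0$ integrability of symplectic twist maps without conjugate points}, Ergodic Theory Dynam. Systems, 41 (2021); arXiv:1606.03132.

\refe{Ar-Be} ARNAUD M.-C., BERGER P., {\it The non-hyperbolicity of irrational invariant curves for twist maps and all that follows}, Rev. Mat. Iberoam., 32 (2016); arXiv:1411.7072.

\refe{Ba} BASS H., {\it The degree of polynomial growth of finitely generated nilpotent groups}, Proc. London Math. Soc., 25 (1972), 603--614.

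\refe{Be-Ka} BERGER M., KAZDAN J., {\it A Sturm--Liouville inequality with applications to an isoperimetric inequality for volume in terms of injectivity radius, and to Wiedersehen manifolds}, in General Inequalities 2, Birkh\"auser, 1980, 367--377.

\refe{Be-La} BERNARD P., LABROUSSE C., {\it An entropic characterization of the flat metrics on the two torus}, Geom. Dedicata, 180 (2016), 187--201.

\refe{Bur} BURAGO D., {\it Periodic metrics}, Advances in Soviet Math., 9 (1992), 205--210.

\refe{Bu-Iv} BURAGO D., IVANOV S., {\it Riemannian tori without conjugate points are flat}, Geom. Funct. Anal., 4 (1994), 259--269.

\refe{Ch-Su} CHENG J., SUN Y., {\it A necessary and sufficient condition for a twist map being integrable}, Science in China (Series A), 39 (1996), 709--717.

\refe{Cr} CROKE C., {\it Volumes of balls in manifolds without conjugate points}, Internat. J. Math., 3 (1992), 455--467.

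\refe{Fa-Ll} FALCOLINI C., DE LA LLAVE R., {\it A rigorous partial justification of Greene's criterion}, J. Statist. Phys., 67 (1992), 609--643.

\refe{Ga-Th} GARIBALDI E., THIEULLEN P., {\it Minimizing orbits in the discrete Aubry--Mather model}, Nonlinearity, 24 (2011), 563--611.

\refe{Go} GOL\'E C., {\it Symplectic twist maps}, World Scientific, 2001.

\refe{Gre} GREENE J., {\it A method for determining a stochastic transition}, J. Math. Phys., 20 (1979), 1183--1201.

\refe{Gro} GROMOV M., {\it Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES, 53 (1981), 53--78.

\refe{Ho-Ri} HOBBY C., RICE J., {\it A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc., 16 (1965), 665--670.

\refe{McK} MacKAY R.S., {\it Greene's residue criterion}, Nonlinearity, 5 (1992), 161--187.

\refe{McK-Me-St} MacKAY R.S., MEISS J.D., STARK J., {\it Converse KAM theory for symplectic twist maps}, Nonlinearity, 2 (1989), 555--570.

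\end{document}
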